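# Lower bounds for carry-free halfspaces of halfspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove superpolynomial lower bounds for a class of depth-two threshold circuits with exponentially large weights in both layers. The bottom gates are arbitrary halfspaces. The top gate may use any number of scales and may cancel exactly within a scale, but it may not pass long carries between scales. We show that such circuits need size $n^{\Omega(\log n)}$ to compute inner product modulo two. The class contains majorities of halfspaces and functions of exponential sign-rank. It is also not contained in subexponential-size $\mathsf{AC}^0[p]$ over halfspaces, for any odd prime $p$.

The bound follows from a dimension-free theorem: a sign matrix that can be decided in stages, by matrices of total factorization norm $S$, has normalized spectral norm at least $\exp(-2^{O(\sqrt{\log S})})$. The proof is elementary and works by repeatedly passing to a subrectangle on which the norm is smaller. The problem for unrestricted top gates remains open.

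## 1 Introduction

A halfspace is a function $h(z)=\mathbf 1[\langle a,z\rangle\ge\theta]$ on the Boolean cube. Gopalan, Kane and Meka [GKM15] constructed a nearly optimal pseudorandom generator for halfspaces. They singled out lower bounds for *halfspaces of halfspaces*, that is, depth-two threshold circuits, as a frontier of the area.

The standard candidate for a hard function is
$$\mathrm{IP}_n(x,y)=(-1)^{\sum_i x_iy_i},\qquad x,y\in\{0,1\}^n.$$
It needs exponentially many gates if either layer has polynomially bounded weights [HMP+93, Nis93, FKL+01]. With no restriction on the weights, the best gate bound for an explicit function is $n^{3/2}/\operatorname{polylog} n$ [KW16]; see also [LRWW26].

The remaining difficulty can be located in the top gate. Define the *weight* of a linear combination of halfspaces to be the sum of the absolute values of its coefficients. The weights inside the halfspaces are never restricted in this paper. A top gate of fan-in $t$ has integer weights of $O(t\log t)$ bits [Mur71]. Expanding these in binary puts every polynomial-size circuit in the form
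$$\operatorname{sign}\Big(\sum_{k=1}^m B^{-k}M_k\Big),\tag{1}$$
where $B=2$ and the $M_k$ are integer combinations of halfspaces of polynomial total weight. Throughout, the constant $1$ counts as a halfspace, and a sum under a sign is assumed never to vanish.

We prove a superpolynomial lower bound for (1) when the base $B$ exceeds the total weight, so that no carries occur. We also prove it for several more general top gates. This falls short of the case $B=2$, and we do not improve the generator of [GKM15].

### 1.1 Layered majorities

Our results are best stated for the following model.

**Definition 1.** A *layered majority of halfspaces* for a $\pm1$-valued function $f$ is a sequence $G_1,\dots,G_m$ of real linear combinations of halfspaces such that, for every input $z$:

- $|G_k(z)|\ge1$ for some $k$;
- if $k$ is the first such index, then $f(z)G_l(z)\ge0$ for all $l\le k$.

Its *weight* is the total weight of $G_1,\dots,G_m$. Layered majorities of other Boolean functions are defined in the same way.

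Thus each stage decides the inputs on which it has margin one, and it never leans the wrong way on an undecided input. Such an $f$ is a halfspace of halfspaces, since $f=\operatorname{sign}(\sum_k\varepsilon^kG_k)$ for small $\varepsilon>0$.

#### 1.1.1 What the model captures

**Majorities of halfspaces.** Circuits with small top weights are the case $m=1$.

**Carry-free top gates.** If $B$ exceeds the total weight in (1), the output is the sign of the first nonzero $M_k$. So $M_1,\dots,M_m$ is a layered majority.

**Decision lists.** An exact threshold query $\mathbf 1[\langle a,z\rangle=\theta]$ is a difference of two halfspaces. A decision list of such queries is therefore a layered majority of linear weight.

#### 1.1.2 Why earlier methods do not apply

Chattopadhyay and Mande [CM18] found a linear-length decision list of equality queries with sign-rank $2^{\Omega(n^{1/4})}$. So small layered majorities need not have small sign-rank, and they cannot be simulated with small weights in either layer.

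They also escape the recent lower bounds for constant-depth circuits over halfspaces. The tests $\sum_i x_iy_i\ge t$ are majorities of halfspaces, and $\mathrm{IP}_n$ is a small DNF in these tests. By a theorem of Williams (Section 1.3), the tests cannot all have subexponential-size $\mathsf{AC}^0[p]\circ\mathsf{THR}$ circuits for odd $p$. Here subexponential means $2^{n^{o(1)}}$.

### 1.2 Our results

For a matrix $F\in\{\pm1\}^{X\times Y}$, let
$$\sigma(F)=\frac{\|F\|}{\sqrt{|X||Y|}}$$
be its normalized spectral norm. For example, $\sigma(\mathrm{IP}_n)=2^{-n/2}$. The *factorization norm* $\gamma_2(M)$ of a real matrix is the least $\gamma$ such that $M(x,y)=\langle u_x,v_y\rangle$ for some vectors with $\|u_x\|\le1$ and $\|v_y\|\le\gamma$.

The main theorem uses a slightly more general notion than Definition 1. One matrix detects a layer, and another, of possibly much larger norm, certifies the signs.

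**Definition 2.** Let $S\ge2$ and $b\ge0$. An *$(S,b)$-layering* of $F$ consists of a partition of $X\times Y$ into nonempty *layers* $A_1,\dots,A_m$ and real matrices $D_k,G_k$ such that:

1. $|D_k|\ge1$ on $A_k$;
2. $F\cdot G_k\ge|D_k|$ entrywise on $A_k\cup\dots\cup A_m$;
3. $\sum_k\gamma_2(D_k)\le S$, and $\gamma_2(G_k)\le2^bS$ for every $k$.

**Theorem 1.1.** There is an absolute constant $C$ such that every sign matrix $F$ with an $(S,b)$-layering satisfies
$$\log\frac1{\sigma(F)}\le(b+1)\,2^{C\sqrt{\log S}}.$$

The first consequence is our lower bound.

**Corollary 1.2.** Every layered majority of halfspaces for $\mathrm{IP}_n$ has weight $n^{\Omega(\log n)}$. For a small constant $c>0$, the same holds if each halfspace is replaced by an arbitrary Boolean function of at most $c\log n$ halfspaces.

**Corollary 1.3.** Let $M_1,\dots,M_m$ be integer combinations of halfspaces of total weight $s$. Suppose that $\mathrm{IP}_n$ is computed by (1) for some $B>s$, or by a decision list whose $k$th rule fires when $M_k\ne0$. Then $s\ge n^{\Omega(\log n)}$.

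The scales need not be separated. They can be arbitrary real numbers, as long as adding the scaled terms loses at most $n^{1-\epsilon}$ bits to cancellation.

**Corollary 1.4.** Fix $0<\epsilon\le1$. Let $M_1,\dots,M_m$ be integer combinations of halfspaces of total weight $s$. Suppose that $\mathrm{IP}_n=\operatorname{sign}(\sum_k\lambda_kM_k)$ for real $\lambda_k$, and that on every input
$$\Big|\sum_k\lambda_kM_k\Big|\ \ge\ 2^{-n^{1-\epsilon}}\sum_k|\lambda_kM_k|.$$
Then $s\ge n^{\Omega(\epsilon^2\log n)}$ for all large $n$.

We also obtain a tradeoff for every depth-two threshold circuit. Let $P=\sum_{j=1}^sw_jh_j$ be a combination of halfspaces. Its *cancellation weight* is the least $W$ with the following property. For every $\theta>0$, some combination of $h_1,\dots,h_s$ of weight at most $W\theta$ agrees with $P$ on all inputs where $|P|\le\theta$.

The classical bound [Nis93] is in terms of $\sum_j|w_j|/\min_z|P(z)|$. That ratio is at least $W$ and can be exponentially larger.

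**Corollary 1.5.** If $\mathrm{IP}_n=\operatorname{sign}(P)$, where $P$ is a combination of $s$ halfspaces with cancellation weight $W$, then $sW\ge n^{\Omega(\log n)}$.

These proofs use only the spectral norm of $\mathrm{IP}_n$, so they apply to every $2^n\times2^n$ Hadamard matrix. Theorem 1.1 can also be read as an inverse theorem.

**Corollary 1.6.**

1. If $f(x,y)$ has a layered majority of halfspaces of weight $\operatorname{poly}(n)$, then there are $\pm1$-valued functions $f_1,f_2$ with $\mathbb E[f(x,y)f_1(x)f_2(y)]\ge2^{-n^{o(1)}}$.
2. If $f:\mathbb F_2^n\to\{\pm1\}$ has a layered majority of affine subspaces of weight $s\ge2$, then $f$ has a Fourier coefficient of magnitude at least $2^{-2^{C\sqrt{\log s}}}$.

In the terminology of [GKM15], the product $f_1(x)f_2(y)$ is a Fourier shape of dimension two.

### 1.3 Other related work

The closest lower bounds are recent. Tomar [Tom26] proves exponential bounds for computing inner product *exactly* as a real linear combination of halfspaces. As he points out, a threshold top gate prescribes only the signs of the matrix, while his argument needs its values.

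Concurrent notes of Williams, described in [Tom26], show that $\mathrm{IP}_n$ needs depth-$d$ $\mathsf{AC}^0[p]\circ\mathsf{THR}$ circuits of size $2^{\Omega(n^{1/(2d)})}$ for odd primes $p$. This already covers decision lists of exact threshold queries, which were open in [CM18, PP26], and its bound for them is stronger than ours. We claim no novelty for that special case. To our knowledge, no superpolynomial bound was known for the full classes in Corollaries 1.2–1.5.

Several ideas in the proof have antecedents:

- The link between $\gamma_2$ and discrepancy is due to Linial and Shraibman [LS09].
- Seeking a rectangle on which one rule fires and the earlier rules do not is the method of Impagliazzo and Williams [IW10] for decision lists of rectangles.
- Balla, Hambardzumyan and Tomon [BHT25] showed that Boolean matrices of small $\gamma_2$ norm contain large structured submatrices. Lemma 4.1 is in the same spirit.
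- Lemma 5.2 is an almost-orthogonality estimate of Cotlar–Stein type.
- Reducing a parameter over geometrically changing scales is the plan of [GKM15], although our reduction step is different.

## 2 Proof overview

Suppose that $\sigma(F)$ is tiny, and for simplicity let $b=0$. The matrix $G_k$ is nearly uncorrelated with $F$ on every large rectangle. Its agreement with $F$ on $A_k$ must therefore be offset on the earlier layers. So $A_k$ can never be more than $\operatorname{poly}(S)$ times larger than $A_1\cup\dots\cup A_{k-1}$, apart from a tiny additive error.

With few layers this is already a contradiction. With many layers, their measures can grow slowly from $4^{-n}$ to a constant without any jump. We create a jump by passing to subrectangles, using two steps.

### 2.1 Concentrating a sparse layer

Write $D_k(x,y)=\langle u_x,v_{y,k}\rangle$ and fix a column $y$. Consider the first layer whose measure in this column reaches a small threshold $\eta$. By the observation above, its detector has mean square at most $\eta\operatorname{poly}(S)$.

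The detector therefore lies essentially in the directions where the row vectors $u_x$ have a small second moment. After projection onto those directions, the rows in the layer correlate with each other but with few other rows. One row of the layer then defines a small set of rows in which the layer is dense. The same set works for many columns.

### 2.2 Norm reduction

On this small set, only a few directions matter for approximating the earlier detectors. We want those directions to carry a small share of the detectors' total squared norm.

To arrange this, we construct $K$ candidate sets in turn. After each one, we delete the few rows that correlate with its relevant directions. The candidates then use almost orthogonal directions, so one of them carries only an $O(1/K)$ share of the squared norm.

Each round divides the squared norm by $\Omega(K)$ and changes the approximation error from $\alpha^{12}$ to $\alpha$. We run $O(\sqrt{\log S})$ rounds with $K=2^{O(\sqrt{\log S})}$. At the end, the earlier detectors are approximated by vectors of norm less than $1/2$. Their layers are then very sparse while the current layer is dense, which is the jump we need.

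## 3 Preliminaries

We use the following notation.

- Logarithms are in base two.
- For nonempty $Z\subseteq X$, we write $\mu_Z$ and $\mathbb E_Z$ for the uniform measure and expectation on $Z$. We put $\mu=\mu_X$, and $\nu(T)=|T|/|Y|$ for $T\subseteq Y$.
- $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix, and $\preceq$ is the positive semidefinite order.
- For a positive semidefinite matrix $\Sigma$, its *spectral projector on $[0,\tau]$* is the orthogonal projector $\Pi$ onto the eigenvectors with eigenvalue at most $\tau$. For $\tau>0$ it satisfies
$$\Pi\Sigma\Pi\preceq\tau I,\qquad I-\Pi\preceq\Sigma/\tau.\tag{2}$$

Recall that $\gamma_2$ is a norm, that it bounds every entry, and that it is submultiplicative under entrywise products.

Until the end of Section 6, fix an $(S,b)$-layering of $F$, and set
$$\sigma=\sigma(F),\qquad Q=2^{b+6}S^3.$$
Each layer is nonempty, so $\gamma_2(D_k)\ge1$ and hence $m\le S$. Write $A_k^y=\{x:(x,y)\in A_k\}$ and $A_{<k}^y=\bigcup_{l<k}A_l^y$.

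### 3.1 Basic results

All the matrices in the layering can share one family of row vectors.

**Lemma 3.1.** There are vectors $u_x,v_{y,k},w_{y,k}$ in a finite-dimensional Euclidean space such that $D_k(x,y)=\langle u_x,v_{y,k}\rangle$, $G_k(x,y)=\langle u_x,w_{y,k}\rangle$, and
$$\|u_x\|\le1,\qquad\sum_k\|v_{y,k}\|^2\le2S^3,\qquad\|w_{y,k}\|\le2^{b+1}S^2.$$

*Proof.* Take optimal factorizations of the $2m$ matrices in mutually orthogonal spaces. Let $u_x$ be the sum of the $2m$ row vectors, divided by $\sqrt{2m}$. Multiply each column vector by $\sqrt{2m}$. The bounds follow from $m\le S$. ∎

Say that a column $y$ is *balanced on* $U\subseteq X$ if, for every $k$,
$$\mathbb E_X\big[\mathbf 1_U(x)D_k(x,y)^2\big]\le Q\big(\sqrt\sigma+\mu(U\cap A_{<k}^y)\big).\tag{3}$$

**Lemma 3.2.** For every $U\subseteq X$, all but a $\sigma$ fraction of the columns are balanced on $U$.

*Proof.* Let $z_y=\mathbb E_X[\mathbf 1_U(x)F(x,y)u_x]$. Applying the definition of $\sigma$ to each coordinate gives
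$$\mathbb E_y\|z_y\|^2\le\sigma^2\,\mathbb E_X\|u_x\|^2\le\sigma^2.$$
So $\|z_y\|\le\sqrt\sigma$ for all but a $\sigma$ fraction of the columns. Fix such a $y$.

For every $x$ and $k$,
$$|D_k(x,y)|\le F(x,y)G_k(x,y)+2^{b+1}S\cdot\mathbf 1[x\in A_{<k}^y].$$
Outside $A_{<k}^y$ this is condition 2 of Definition 2. Inside, it follows from $|D_k|\le S$ and $|G_k|\le2^bS$. Averaging gives
$$\mathbb E_X[\mathbf 1_U|D_k|]\le\langle z_y,w_{y,k}\rangle+2^{b+1}S\,\mu(U\cap A_{<k}^y).$$
Now use $D_k^2\le S|D_k|$ and the bound on $\|w_{y,k}\|$. ∎

## 4 Concentrating a sparse layer

The next lemma produces a small set of rows that captures a noticeable part of a sparse layer. The sets are defined without reference to a column, which will let many columns share one.

**Lemma 4.1.** Let $U\subseteq Z\subseteq X$ with $Z$ nonempty, let $\Sigma=\mathbb E_Z[\mathbf 1_U(x)u_xu_x^{\mathsf T}]$, and let $\tau>0$. There are sets $B(x_0)\subseteq U$, one for each $x_0\in Z$, with the following properties.

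1. $\mu_Z(B(x_0))\le Q^3\tau$ for all $x_0$.
2. Suppose that $\|v\|^2\le Q$, that $v^{\mathsf T}\Sigma v\le\tau/4$, and that $|\langle u_x,v\rangle|\ge1$ on a nonempty set $A\subseteq U$. Then at least $Q^{-3}|A|$ points $x_0\in A$ satisfy $|B(x_0)\cap A|\ge Q^{-3}|A|$.

*Proof.* Let $\Pi$ be the spectral projector of $\Sigma$ on $[0,\tau]$, and define
$$B(x_0)=\{x\in U:\langle\Pi u_{x_0},u_x\rangle^2\ge Q^{-3}\}.$$
By (2), $\mathbb E_Z[\mathbf 1_U(x)\langle\Pi u_{x_0},u_x\rangle^2]\le\tau$. Markov's inequality gives the first property.

For the second, (2) gives $\|v-\Pi v\|\le1/2$. For $x\in A$, let $e_x$ be the sign of $\langle u_x,v\rangle$. Then $e_x\langle\Pi u_x,v\rangle\ge1/2$. So $z=\mathbb E_A[e_x\Pi u_x]$ satisfies $\langle z,v\rangle\ge1/2$, and hence $\|z\|^2\ge1/(4Q)$.

For independent uniform $x_0,x\in A$,
$$\mathbb E\langle\Pi u_{x_0},u_x\rangle^2\ \ge\ \big(\mathbb E[e_{x_0}e_x\langle\Pi u_{x_0},u_x\rangle]\big)^2=\|z\|^4\ \ge\ \frac1{16Q^2}\ \ge\ 3Q^{-3}.$$
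The squared inner products are at most $1$, so $\Pr[x\in B(x_0)]\ge2Q^{-3}$. It follows that $\mu_A(B(x_0))\ge Q^{-3}$ for at least a $Q^{-3}$ fraction of $x_0\in A$. ∎

## 5 Norm reduction

We maintain a rectangle in which each column has a dense layer, and the detectors before that layer have approximations of small norm.

**Definition 3.** A nonempty rectangle $Z\times T$ is *$(\Phi,\varepsilon)$-good* if for each $y\in T$ there are an index $j(y)$ and vectors $\tilde v_{y,k}$, for $k<j(y)$, such that:

- (a) $\mu_Z(A^y_{j(y)})\ge Q^{-9}$;
- (b) $\sum_{k<j(y)}\|\tilde v_{y,k}\|^2\le\Phi$;
- (c) $\sum_{k<j(y)}\mathbb E_Z\langle u_x,v_{y,k}-\tilde v_{y,k}\rangle^2\le\varepsilon$.

**Theorem 5.1.** Let $K\ge1$ be an integer, let $0<\alpha\le\min(Q^{-10},4^{-K})$, and let $\Phi\le Q$. Suppose that $Z\times T$ is $(\Phi,\alpha^{12})$-good and that
$$\alpha^{10}\mu(Z)\ge\sqrt\sigma,\qquad\alpha^{11K}\nu(T)\ge2\sigma.\tag{4}$$
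Then $Z\times T$ contains an $(8\Phi/K+\alpha,\ \alpha)$-good rectangle $Z'\times T'$ with
$$|Z'|\ge\alpha^{11}|Z|,\qquad|T'|\ge\alpha^{11K+1}|T|.$$

We first construct the candidates. Put $\eta=\alpha^{10}$, $U_1=Z$ and $T_0=T$. Step $i$, for $i=1,\dots,K$, produces a candidate $B_i\subseteq U_i$, a column set $T_i\subseteq T_{i-1}$ and a row set $U_{i+1}\subseteq U_i$. These will satisfy
$$|T_i|\ge\alpha^{11}|T_{i-1}|,\qquad\mu_Z(U_i\setminus U_{i+1})\le4^i\alpha^3.\tag{5}$$

Assume (5) for the earlier steps. Then $\nu(T_{i-1})\ge2\sigma$ by (4). Also $\mu_Z(Z\setminus U_i)\le2\alpha^2$, because $4^K\alpha\le1$. Let
$$\Sigma_i=\mathbb E_Z[\mathbf 1_{U_i}(x)u_xu_x^{\mathsf T}].$$

**Choosing the candidate.** By Lemma 3.2, at least half of the columns in $T_{i-1}$ are balanced on $U_i$. Let $y$ be one of them. By (a),
$$\mu_Z(U_i\cap A^y_{j(y)})\ge Q^{-9}-2\alpha^2\ge\eta.$$
Let $j_i(y)\le j(y)$ be the least index with $\mu_Z(U_i\cap A^y_{j_i(y)})\ge\eta$. Divide (3) by $\mu(Z)$, and use (4) and the minimality of $j_i(y)$. This gives
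$$v_{y,k}^{\mathsf T}\Sigma_iv_{y,k}\le Q\big(\eta+(k-1)\eta\big)\le Q^2\eta\qquad\text{for all }k\le j_i(y).\tag{6}$$

Apply Lemma 4.1 with $U=U_i$ and $\tau=4Q^2\eta$. The resulting sets $B(x_0)$ do not depend on $y$. By (6), the second property applies to $v=v_{y,j_i(y)}$ and $A=U_i\cap A^y_{j_i(y)}$. So a uniform $x_0\in Z$ satisfies
$$\mu_Z\big(B(x_0)\cap A^y_{j_i(y)}\big)\ge Q^{-3}\eta$$
with probability at least $Q^{-3}\eta$.

By averaging, one point $x_0$ satisfies this for at least a $Q^{-3}\eta$ fraction of the balanced columns in $T_{i-1}$. Let $T_i$ be the set of these columns, and let $B_i=B(x_0)$. Since $Q^{-3}\eta/2\ge\alpha^{11}$, the first part of (5) holds. Using $\mu_Z(B_i)\le4Q^5\eta$, we also obtain
$$\mu_Z(B_i)\ge Q^{-3}\alpha^{10},\qquad\mu_{B_i}(A^y_{j_i(y)})\ge Q^{-9}\quad\text{for all }y\in T_i.\tag{7}$$

**Deleting rows.** Let $\Gamma_i=\mathbb E_{B_i}[u_xu_x^{\mathsf T}]$. Let $P_i$ be the orthogonal projector onto the eigenvectors of $\Gamma_i$ with eigenvalue greater than $\alpha^2$. Since $\operatorname{Tr}\Gamma_i\le1$, inequality (2) gives
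$$P_i\preceq\alpha^{-2}\Gamma_i,\qquad\operatorname{Tr}P_i\le\alpha^{-2},\qquad(I-P_i)\Gamma_i(I-P_i)\preceq\alpha^2I.\tag{8}$$

Let $\Pi_i$ be the spectral projector of $\Sigma_i$ on $[0,\tau_i]$, where $\tau_i=4^i\alpha^8$. Define
$$L_i=P_i\Pi_i,\qquad U_{i+1}=\{x\in U_i:\|L_iu_x\|^2\le\alpha^3\}.$$
By (2) and (8),
$$\mathbb E_Z\big[\mathbf 1_{U_i}(x)\|L_iu_x\|^2\big]=\operatorname{Tr}(P_i\Pi_i\Sigma_i\Pi_iP_i)\le\tau_i\alpha^{-2}=4^i\alpha^6.$$
Markov's inequality gives the second part of (5). This completes the construction.

### 5.1 Analysis of the norm-reduction step

The deletions and the increasing thresholds $\tau_i$ together make the operators $L_i$ almost orthogonal.

**Lemma 5.2.** For every vector $v$, we have $\sum_{i=1}^K\|L_iv\|^2\le4\|v\|^2$.

*Proof.* Let $i<l$. Then
$$\|L_iL_l^{\mathsf T}\|=\|L_i\Pi_lP_l\|\le\|L_iP_l\|+\|L_i(I-\Pi_l)\|.$$

For the first term, use (8) and the inclusion $B_l\subseteq U_{i+1}$:
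$$\|L_iP_l\|^2\le\alpha^{-2}\operatorname{Tr}(L_i\Gamma_lL_i^{\mathsf T})=\alpha^{-2}\,\mathbb E_{B_l}\|L_iu_x\|^2\le\alpha.$$

For the second term, $U_l\subseteq U_i$ implies $\Sigma_l\preceq\Sigma_i$. So (2) gives
$$\|L_i(I-\Pi_l)\|^2\le\|\Pi_i(I-\Pi_l)\Pi_i\|\le\frac{\|\Pi_i\Sigma_i\Pi_i\|}{\tau_l}\le4^{i-l}.$$

Hence $\|L_iL_l^{\mathsf T}\|\le\sqrt\alpha+2^{-|i-l|}$ whenever $i\ne l$. Let $L$ be the matrix obtained by stacking $L_1,\dots,L_K$. The norm of the symmetric block matrix $LL^{\mathsf T}$ is at most the largest row sum of the norms of its blocks. Therefore
$$\|L\|^2\le1+2+K\sqrt\alpha\le4.\qquad∎$$

*Proof of Theorem 5.1.* By (b) and Lemma 5.2, each $y\in T_K$ has an index $i\le K$ with
$$\sum_{k<j(y)}\|L_i\tilde v_{y,k}\|^2\le4\Phi/K.\tag{9}$$
Fix an $i$ for which (9) holds on a set $T'\subseteq T_K$ of at least $|T_K|/K$ columns, and put $Z'=B_i$. The size bounds follow from (5), (7) and $1/K\ge\alpha$.

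For $y\in T'$, take $j_i(y)$ as the new index and $P_i\tilde v_{y,k}$ as the new vectors. Condition (a) holds by (7). In the rest of the proof we omit the subscript $y$, and all sums run over $k<j_i(y)$.

For condition (b), combine (6) with the old condition (c):
$$\sum_k\tilde v_k^{\mathsf T}\Sigma_i\tilde v_k\le2mQ^2\eta+2\alpha^{12}\le4Q^3\alpha^{10}.$$
Since $\tau_i\ge4\alpha^8$, inequality (2) gives $\sum_k\|(I-\Pi_i)\tilde v_k\|^2\le Q^3\alpha^2$. Together with (9), this yields
$$\sum_k\|P_i\tilde v_k\|^2\le2\sum_k\|L_i\tilde v_k\|^2+2\sum_k\|(I-\Pi_i)\tilde v_k\|^2\le\frac{8\Phi}K+\alpha.$$

For condition (c), write $v_k-P_i\tilde v_k=(v_k-\tilde v_k)+(I-P_i)\tilde v_k$. By (7) and (8),
$$\sum_k\mathbb E_{B_i}\langle u_x,v_k-P_i\tilde v_k\rangle^2\le\frac{2\alpha^{12}}{\mu_Z(B_i)}+2\alpha^2\Phi\le4Q^3\alpha^2\le\alpha.\qquad∎$$

## 6 Putting things together

We iterate Theorem 5.1 until the approximating vectors are too short to detect a layer.

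*Proof of Theorem 1.1.* Set
$$t=\Big\lceil\sqrt{\log(16S^3)}\Big\rceil,\qquad K=2^{t+4},\qquad\beta=\min(Q^{-12},4^{-K}),\qquad\delta=\beta^{2K\cdot12^t}.$$
We show that $\sigma\ge\delta^4$. This suffices, because
$$\log(1/\delta^4)=8K\cdot12^t\cdot\max(12\log Q,\,2K)\le(b+1)\,2^{O(\sqrt{\log S})}.$$

Suppose instead that $\sigma<\delta^4$. For $0\le h\le t$, let
$$\alpha_h=\beta^{12^{t-h}},\qquad\Phi_h=\max\big(2S^3\,2^{-th},\ 1/8\big).$$
Then $\alpha_{h-1}=\alpha_h^{12}$, $\Phi_h\le Q$ and $\Phi_t=1/8$. Moreover,
$$8\Phi_{h-1}/K+\alpha_h\le\Phi_h/2+1/16\le\Phi_h.$$

The whole matrix $Z_0\times T_0=X\times Y$ is $(\Phi_0,\alpha_0)$-good. Indeed, every column has a layer of measure at least $1/m$, and we can take $\tilde v_{y,k}=v_{y,k}$.

For $h=1,\dots,t$, apply Theorem 5.1 with $\alpha=\alpha_h$ to obtain a $(\Phi_h,\alpha_h)$-good rectangle $Z_h\times T_h$. To check (4), note that $\sum_{h=1}^t12^{t-h}\le12^t/11$, so
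$$\prod_{h=1}^t\alpha_h^{11}\ \ge\ \prod_{h=1}^t\alpha_h^{11K+1}\ \ge\ \delta.$$
Both left-hand sides in (4) are therefore at least $\delta$ in every round, and $\delta\ge\max(\sqrt\sigma,2\sigma)$.

We end with a $(1/8,\beta)$-good rectangle $Z\times T$ with $\mu(Z),\nu(T)\ge\delta$. By Lemma 3.2, some $y\in T$ is balanced on $Z$. Let $j=j(y)$.

For $k<j$ we have $\|\tilde v_{y,k}\|\le1/2$. So every $x\in A_k^y$ satisfies $|\langle u_x,v_{y,k}-\tilde v_{y,k}\rangle|\ge1/2$. Condition (c) then gives $\mu_Z(A^y_{<j})\le4\beta$. Finally, (a) and (3) give
$$Q^{-9}\le\mu_Z(A_j^y)\le\mathbb E_Z\big[D_j(x,y)^2\big]\le Q\Big(\frac{\sqrt\sigma}{\mu(Z)}+4\beta\Big)\le5Q\beta\le5Q^{-11}.$$
This is a contradiction. ∎

## 7 Applications

The following standard fact is the only property of halfspaces that we use.

**Lemma 7.1.** A halfspace $h(x,y)$ on $\{0,1\}^n\times\{0,1\}^n$ has $\gamma_2(h)\le n+2$. A $\{0,1\}$-valued function of $r$ halfspaces has $\gamma_2$ norm at most $(2n+4)^r$.

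*Proof.* Write $h=\mathbf 1[a(x)\ge a'(y)]$. Replace the at most $2^{n+1}$ values of $a$ and $a'$ by their ranks, so that they become $(n+1)$-bit integers.

Then $h$ is the sum of $n+2$ indicators. One is the indicator of $a(x)=a'(y)$. For each bit position there is one more, indicating that the two numbers agree above that position, where $a(x)$ has a $1$ and $a'(y)$ has a $0$. Each indicator has the form $\mathbf 1[p(x)=q(y)]$, so it factors through standard basis vectors and has norm at most $1$.

The complement of a halfspace on the cube is a halfspace. So a function of $r$ halfspaces is a sum of at most $2^r$ products of $r$ halfspaces. ∎

Since $\sigma(\mathrm{IP}_n)=2^{-n/2}$, Theorem 1.1 shows that an $(S,b)$-layering of $\mathrm{IP}_n$ with $2b+2\le n$ must have
$$\log S\ \ge\ C^{-2}\log^2\frac n{2b+2}.\tag{10}$$
In the constructions below, empty layers are discarded.

*Proof of Corollary 1.2.* Take a layered majority of weight $s$ whose bottom functions each depend on $r$ halfspaces. Let $A_k$ be the set of inputs for which $k$ is the first index with $|G_k|\ge1$, and put $D_k=G_k$. By Definition 1, $F\cdot G_k=|G_k|$ on $A_k\cup\dots\cup A_m$.

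By Lemma 7.1, this is an $(s(2n+4)^r,0)$-layering. For $r\le c\log n$ and small $c$, inequality (10) gives $\log s=\Omega(\log^2n)$. ∎

*Proof of Corollary 1.3.* In (1), the first nonzero $M_k$ contributes at least $B^{-k}$ in absolute value. The later terms together contribute at most $sB^{-k-1}<B^{-k}$. So $M_1,\dots,M_m$ is a layered majority.

For a decision list, treat the default as a final rule with $M_{m+1}=1$, and let $c_k\in\{\pm1\}$ be the outputs. The functions $G_k=c_kM_k^2$ form a layered majority of intersections of two halfspaces, of weight at most $s^2+1$. Corollary 1.2 applies in both cases. ∎

*Proof of Corollary 1.4.* Put $b=n^{1-\epsilon}$. Drop the terms with $\lambda_k=0$, and order the rest so that $|\lambda_1|\ge|\lambda_2|\ge\cdots$. Let $A_k$ be the set of inputs on which $M_k$ is the first nonzero term. Define
$$D_k=M_k,\qquad G_k=\frac{2^b}{|\lambda_k|}\sum_{l\ge k}\lambda_lM_l.$$

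Integrality gives $|D_k|\ge1$ on $A_k$. On $A_k\cup\dots\cup A_m$ the terms with $l<k$ vanish, so the hypothesis gives
$$F\cdot G_k=\frac{2^b}{|\lambda_k|}\Big|\sum_l\lambda_lM_l\Big|\ge|M_k|.$$
By Lemma 7.1 and the ordering of the $\lambda_k$, this is an $(s(n+2),b)$-layering. Apply (10). ∎

*Proof of Corollary 1.5.* Let $\theta_1>\dots>\theta_m$ be the powers of two for which
$$A_k=\{z:\theta_k\le|P(z)|<2\theta_k\}$$
is nonempty. Choose a combination of weight at most $2W\theta_k$ that agrees with $P$ wherever $|P|\le2\theta_k$, and divide it by $\theta_k$ to obtain $G_k$. Then $G_1,\dots,G_m$ is a layered majority of weight at most $2Wm$.

It remains to bound $m$. Note that $W\ge1$, and write $h(z)=(h_1(z),\dots,h_s(z))$. Suppose that $h(z)$ lies in the span of the vectors $h(z')$ with $|P(z')|\le\theta$. A combination that agrees with $P$ on those inputs also agrees with it at $z$, so $|P(z)|\le W\theta$.

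Let $d=\lceil\log W\rceil+1$. Choose one input from every $d$th layer, in increasing order of $|P|$. Each chosen value of $|P|$ is more than $W$ times the previous one, so the corresponding vectors $h(z)$ are linearly independent. Hence $m\le sd$, and Corollary 1.2 gives $2Wsd\ge n^{\Omega(\log n)}$. ∎

*Proof of Corollary 1.6.* For the first part, the layering from the proof of Corollary 1.2 and Theorem 1.1 give $\sigma(f)\ge2^{-n^{o(1)}}$. The sum of the fourth powers of the normalized singular values of $f$ is
$$\mathbb E\big[f(x,y)f(x,y')f(x',y)f(x',y')\big]\ge\sigma(f)^4.$$
Fix $x'$ and $y'$ so that the inequality still holds. Take $f_1(x)=f(x,y')$ and $f_2(y)=f(x',y)f(x',y')$.

For the second part, let $F(x,y)=f(x+y)$. Characters diagonalize $F$, so $\sigma(F)=\max_\xi|\hat f(\xi)|$. For an affine subspace $V$, the matrix $\mathbf 1[x+y\in V]$ has the form $\mathbf 1[p(x)=q(y)]$, so its $\gamma_2$ norm is at most $1$. Thus $F$ has an $(s,0)$-layering, and Theorem 1.1 applies. ∎
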